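\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sd}{sd}

\begin{document}
\title[Subdivisions of Shellable Cubical Complexes]{Subdivisions of Shellable Cubical Complexes via Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A common way to show that an $h$-polynomial is real-rooted is to split it into summands that form an interlacing sequence.
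Hlavacek and Solus did so for the barycentric and edgewise subdivisions of cubical complexes with a stable shelling, and Athanasiadis removed the stability hypothesis in the barycentric case.
We give a short, self-contained proof that treats all shellings and both subdivisions at once.
It uses no interlacing sequences.
Instead, we divide each summand by the type $B$ Eulerian polynomial and find the signs of the residues with the product rule.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec: introduction}
A real polynomial is \emph{real-rooted} if it vanishes identically or has no nonreal zeros.
For a generating polynomial this property forces the coefficients to be log-concave and unimodal, which explains its role in the enumeration of faces of cell complexes \cite{B15}.
Brenti and Welker \cite{BW08} proved that the barycentric subdivision of the boundary of a simplicial polytope has a real-rooted $h$-polynomial, and they asked about arbitrary polytopes.
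Mohammadi and Welker \cite{MW17} singled out the cubical case.

Hlavacek and Solus \cite{HS20} approached the question through shellings.
A shelling splits the $h$-polynomial of a subdivision into one summand per facet, and the sum is real-rooted if the summands can be arranged in an interlacing sequence \cite[Theorem 3.1]{HS20}.
This criterion is quick to prove, and the work lies in checking its hypothesis.
The principal outcome is that, for a cubical complex with a shelling of a special kind, called \emph{stable}, the barycentric subdivision and the $r^{th}$ edgewise subdivisions for $r\geq2$ have real-rooted $h$-polynomials \cite[Theorems 4.7 and 4.22]{HS20}.
The proof combines a classification of stable shelling steps, Ehrhart reciprocity for half-open polytopes, a formula from \cite{BJM19}, and interlacing theorems from \cite{B06,BS21}.

The simplest earlier proof that we know is due to Athanasiadis \cite{A21}, and it covers the barycentric subdivision of every shellable cubical complex.
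In dimension $d$, he expands the $h$-polynomial in a family of $d+2$ polynomials, with coefficients that are nonnegative by a theorem of Adin \cite{Ad96}.
He then derives a recurrence for the whole family and invokes the theorem that such recurrences preserve interlacing sequences (see \cite{SV15} and \cite[Corollary 7.8.7]{B15}).
Br\"and\'en and Saud Maia Leite \cite{BL24} generalized his result by means of totally nonnegative matrices, using the same preservation theorem.

In this paper we prove the theorem of Hlavacek and Solus, for both subdivisions and without the stability hypothesis, using none of these tools (Theorem~\ref{thm: main} and Corollary~\ref{cor: HS}).
Let $h$ be the $h$-polynomial in question and $B_d$ the type $B$ Eulerian polynomial, whose zeros are negative.
We show that
\begin{equation}
\label{eqn: goal}
\frac{h(x)}{B_d(x)} = 1+mx+\sum_{B_d(\xi)=0}\lambda_\xi\,\frac{x}{x-\xi}
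\qquad\text{with } m,\lambda_\xi\geq0.
\end{equation}
Real-rootedness then follows by taking imaginary parts.
The summands of $h$ are never compared with one another.
Each is built up one coordinate of the cube at a time, and a single identity, equation~\eqref{eqn: key}, shows that its coefficients $\lambda_\xi$ stay positive.

Several ingredients come from earlier work.
The decomposition into half-open cubes is the one used in \cite{HS20}.
The products in Lemma~\ref{lem: residues} (with all $\eps_j=\pm1$), and the fact that $B_d$ interlaces the associated polynomials, are found in \cite[Section 3]{A21}.
Determining the signs of one polynomial at the zeros of another is a classical method, developed systematically by Liu and Wang \cite{LW07}.
Ma \cite[Section 2]{M26} uses residue computations of the same shape as~\eqref{eqn: key} to study linear combinations of Eulerian polynomials.
Our contribution is the direct proof of Lemma~\ref{lem: residues} and the resulting short route to the theorem.

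Section~\ref{sec: preliminaries} fixes notation and proves three standard facts.
Section~\ref{sec: main} contains the proof of the theorem.
In Section~\ref{sec: apps} we deduce the cubical results of \cite{HS20} and \cite{A21} and, for completeness, prove the general criterion of \cite{HS20}.

\section{Preliminaries}
\label{sec: preliminaries}
All polytopal complexes are finite and contain the empty face, which has dimension $-1$.
A complex is \emph{cubical} if its nonempty faces are combinatorial cubes.
If $\RR$ is a set of faces whose largest dimension is $d$, its \emph{$h$-polynomial} is given by
\begin{equation}
\label{eqn: h}
\frac{h(\RR;x)}{(1-x)^{d+1}} = \sum_{F\in\RR}\left(\frac{x}{1-x}\right)^{\dim F+1}.
\end{equation}

\subsection{Shellings}
\label{subsec: shellings}
We use the usual recursive definition.
The stable shellings of \cite{HS20} are shellings that satisfy an extra condition, which will play no part here.

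\begin{definition}
\label{def: shelling}
Let $\CC$ be a polytopal complex whose facets all have dimension $d$.
If $d=0$, every ordering of the facets is a \emph{shelling}.
If $d\geq1$, an ordering $(F_1,\ldots,F_s)$ is a \emph{shelling} if $\partial F_1$ has a shelling and, for each $i\geq2$, the set $F_i\cap(F_1\cup\cdots\cup F_{i-1})$ is the union of a nonempty initial segment of a shelling of $\partial F_i$.
\end{definition}

The facets of a $d$-cube fall into $d$ \emph{opposing pairs}.
We need one well-known fact about them; compare \cite[Exercise 8.1]{Z95}.

\begin{lemma}
\label{lem: pairs}
Let $d\geq1$.
If a nonempty initial segment of a shelling of the boundary of the $d$-cube consists of exactly $c$ opposing pairs, then $c=d$.
\end{lemma}

\begin{proof}
This is clear for $d=1$.
For $d\geq2$, let $G$ be the last member of the segment, and note that it is not the first.
The $(d-1)$-cube $G$ is disjoint from its opposite, and the other $c-1$ pairs meet $G$ in $c-1$ opposing pairs of facets of $G$.
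By Definition~\ref{def: shelling}, these form a nonempty initial segment of a shelling of $\partial G$.
Hence $c-1=d-1$ by induction.
\end{proof}

\subsection{Partial fractions}
\label{subsec: partial fractions}
Our only test for real-rootedness is the following classical one.

\begin{lemma}
\label{lem: test}
Let $p,q\in\R[x]$, where $p$ is nonzero and real-rooted.
Suppose that
\begin{equation}
\label{eqn: test}
\frac{q(x)}{p(x)} = \alpha+\beta x-\sum_{p(\xi)=0}\frac{\gamma_\xi}{x-\xi}
\qquad\text{with } \alpha\in\R \text{ and } \beta,\gamma_\xi\geq0.
\end{equation}
Then $q$ is real-rooted.
\end{lemma}

\begin{proof}
If $\beta$ and all $\gamma_\xi$ vanish, then $q=\alpha p$.
Otherwise, at any nonreal $x$ the right-hand side has imaginary part
$\bigl(\beta+\sum_\xi\gamma_\xi|x-\xi|^{-2}\bigr)\operatorname{Im}x\neq0$.
\end{proof}

\subsection{Lattice points}
\label{subsec: lattice points}
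Let $\CC$ be a $d$-dimensional cubical complex and $r$ a positive integer.
Identify each $k$-dimensional face of $\CC$ with $[0,r]^k$.
The choice of identification is immaterial, since the symmetries of this cube preserve $\Z^k$.
We call a triangulation of $\CC$ \emph{$r$-unimodular} if it restricts to a unimodular triangulation of each face $[0,r]^k$; that is, the vertices of every maximal simplex of the restriction form an affine basis of $\Z^k$.

\begin{example}
\label{ex: subdivisions}
The \emph{barycentric subdivision} $\sd(\CC)$ has one simplex for each chain of nonempty faces, spanned by the centers of those faces.
It is $2$-unimodular: along a maximal chain in $[0,2]^k$, successive centers differ by $\pm e_j$, and each $j$ occurs once.
The \emph{$r^{th}$ edgewise subdivision} $\CC^{\langle r\rangle}$ is defined in \cite[Section 4.4]{HS20} by gluing copies of a particular unimodular triangulation of $[0,r]^d$, so it is $r$-unimodular by construction.
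\end{example}

\begin{lemma}
\label{lem: count}
If $T$ is an $r$-unimodular triangulation of $\CC$, then
\[
\frac{h(T;x)}{(1-x)^{d+1}} = 1+\sum_{t\geq1}Z(t)x^t,
\qquad\text{where}\quad
Z(t):=\sum_{\emptyset\neq F\in\CC}(rt-1)^{\dim F}.
\]
\end{lemma}

\begin{proof}
Consider a simplex of $T$ with vertices $v_1,\ldots,v_j$, where $j\geq1$.
The lattice points in the relative interior of its $t^{th}$ dilate are the sums $\sum_i n_iv_i$ in which the $n_i$ are positive integers adding up to $t$.
Their generating function is $(x/(1-x))^j$, which is the contribution of the simplex to~\eqref{eqn: h}.
Each open face $(0,r)^k$ of $\CC$ is partitioned by relatively open simplices of $T$, and its $t^{th}$ dilate contains $(rt-1)^k$ lattice points.
The empty simplex contributes $1$.
\end{proof}

\section{Subdivisions of Shellable Cubical Complexes}
\label{sec: main}
For $P\in\R[t]$, let $S[P]:=\sum_{t\geq0}P(t)x^t$, viewed as a rational function of $x$.
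If $\deg P\leq d$, then $S[P]=p(x)/(1-x)^{d+1}$ with $\deg p\leq d$ and $p(0)=P(0)$, because $S\bigl[\binom tk\bigr]=x^k/(1-x)^{k+1}$.
Termwise differentiation gives
\begin{equation}
\label{eqn: factor}
S[(2t+\eps)P] = 2x\,S[P]'+\eps\,S[P].
\end{equation}
The \emph{type $B$ Eulerian polynomial} $B_d$ is defined by
\[
E_d := S[(2t+1)^d] = \frac{B_d(x)}{(1-x)^{d+1}},
\qquad\text{so that}\qquad
E_{d+1}=2xE_d'+E_d.
\]
It is well known to be real-rooted \cite{Br94}.
We include the argument, since it also yields a sign that we need.

\begin{lemma}
\label{lem: zeros}
For $d\geq0$, the polynomial $B_d$ has $d$ distinct negative zeros, and $E_d(\eta)E_{d+1}'(\eta)>0$ at every zero $\eta$ of $B_{d+1}$.
\end{lemma}

\begin{proof}
We have $B_0=1$.
Suppose that $B_d$ has $d$ distinct negative zeros.
They cut $(-\infty,0)$ into $d+1$ open intervals.
The function $g(x):=\sqrt{-x}\,E_d(x)$ tends to $0$ at both ends of each interval, and
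\[
2xg'(x)=\sqrt{-x}\,E_{d+1}(x).
\]
In each interval choose a point $\eta$ at which $|g|$ is largest.
Then $g(\eta)\neq0$, $g'(\eta)=0$ and $g(\eta)g''(\eta)\leq0$.
These $d+1$ points are zeros of the nonzero polynomial $B_{d+1}$, whose degree is at most $d+1$.
So they are all of its zeros, and they are simple.
Differentiating the displayed identity gives $2\eta g''(\eta)=\sqrt{-\eta}\,E_{d+1}'(\eta)$.
Hence $E_d(\eta)E_{d+1}'(\eta)\geq0$, and neither factor vanishes.
\end{proof}

The next lemma takes the place of the interlacing theorems used in earlier proofs.

\begin{lemma}
\label{lem: residues}
Let $d\geq1$ and $P=t(2t+\eps_1)\cdots(2t+\eps_{d-1})$, where $-1\leq\eps_j\leq1$ for all $j$.
Then
\begin{equation}
\label{eqn: residues}
\frac{S[P]}{E_d} = \sum_{B_d(\xi)=0}\lambda_\xi\,\frac{x}{x-\xi}
\qquad\text{with all } \lambda_\xi>0.
\end{equation}
\end{lemma}

\begin{proof}
Since $P(0)=0$, the function $S[P]/(xE_d)$ is a polynomial of degree less than $d$ divided by $B_d$.
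Its partial fraction expansion gives~\eqref{eqn: residues} with
\[
\lambda_\xi=\frac{S[P](\xi)}{\xi E_d'(\xi)}.
\]
We prove positivity by induction on $d$.
For $d=1$ we have $S[t]/E_1=x/(x+1)$.

Suppose that the claim holds for $P$.
Put $R:=S[P]/E_d$ and $Q:=(2t+\eps)P$, where $-1\leq\eps\leq1$.
By~\eqref{eqn: factor} and the product rule,
\begin{equation}
\label{eqn: key}
\begin{split}
S[Q] &= E_{d+1}R+E_d\bigl(2xR'+(\eps-1)R\bigr)\\
&= E_{d+1}R-xE_d\sum_{\xi}\lambda_\xi\,\frac{(1-\eps)x+(1+\eps)\xi}{(x-\xi)^2}.
\end{split}
\end{equation}
Let $\eta$ be a zero of $B_{d+1}$.
By Lemma~\ref{lem: zeros} it is not a pole of $R$, so the first term vanishes at $\eta$.
The coefficient belonging to $\eta$ in the expansion for $Q$ is therefore
\[
\frac{S[Q](\eta)}{\eta E_{d+1}'(\eta)}
=\frac{E_d(\eta)}{E_{d+1}'(\eta)}\sum_{\xi}\lambda_\xi\,\frac{(1-\eps)|\eta|+(1+\eps)|\xi|}{(\eta-\xi)^2},
\]
where we used that $\eta$ and $\xi$ are negative.
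This is positive by Lemma~\ref{lem: zeros}.
\end{proof}

\begin{theorem}
\label{thm: main}
Let $\CC$ be a shellable cubical complex, and let $T$ be an $r$-unimodular triangulation of $\CC$ with $r\geq2$.
Then $h(T;x)$ is real-rooted.
\end{theorem}

\begin{proof}
Let $d=\dim\CC$.
If $d=0$ then $h(T;x)$ has degree at most $1$, so assume $d\geq1$.
Fix a shelling $(F_1,\ldots,F_s)$, and group the terms of $Z(t)$ according to the first facet $F_i$ that contains the face.

The faces assigned to $F_i$ are those that remain after deleting the facets of $F_i$ lying in $F_1\cup\cdots\cup F_{i-1}$.
Let $a$, $b$ and $c$ count the opposing pairs that lose zero, one and two members, respectively.
A remaining face is specified by choosing, in each coordinate, either the whole interval (weight $rt-1$) or an undeleted endpoint (weight $1$).
So $F_i$ contributes
\begin{equation}
\label{eqn: piece}
(rt+1)^a(rt)^b(rt-1)^c,\qquad a+b+c=d,
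\end{equation}
to $Z(t)$.
For $i=1$ we have $a=d$.
For $i\geq2$, Lemma~\ref{lem: pairs} shows that $b\geq1$ or $c=d$.

Substitute $rt\pm1=(2t\pm1)+(r-2)t$ in~\eqref{eqn: piece} and expand.
Since $r\geq2$, we obtain
\[
Z(t)=(2t+1)^d+m(2t-1)^d+Y(t),
\]
where $m$ is the number of facets with $c=d$, and $Y$ is a nonnegative combination of the degree $d$ products in Lemma~\ref{lem: residues}.
As $Y(0)=0$, Lemma~\ref{lem: count} becomes
\[
\frac{h(T;x)}{(1-x)^{d+1}}=E_d+mxE_d+S[Y].
\]
Dividing by $E_d$ and applying Lemma~\ref{lem: residues} gives~\eqref{eqn: goal} for $h=h(T;x)$.
This has the form~\eqref{eqn: test}, because $x/(x-\xi)=1-|\xi|/(x-\xi)$ for $\xi<0$.
By Lemma~\ref{lem: test}, $h(T;x)$ is real-rooted.
\end{proof}

\begin{example}
\label{ex: table top}
The smallest shelling step that is not stable has $d=3$ and $a=b=c=1$.
Its contribution to $h(\sd(\CC);x)$ is
\[
(1-x)^4\,S[(2t+1)(2t)(2t-1)]=6x+36x^2+6x^3,
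\]
and Lemma~\ref{lem: residues} handles it like any other step.
This value agrees with \cite[Table 1]{A21}, where twice this polynomial is listed.
It corrects the value $22x+4x^2+22x^3$ given in \cite[Example 3.1]{HS20}, which suggests that such steps must be avoided.
\end{example}

\section{Applications}
\label{sec: apps}

\subsection{Barycentric and edgewise subdivisions of cubical complexes}
\label{subsec: cubical}
Theorem~\ref{thm: main} and Example~\ref{ex: subdivisions} give the following statement, which contains \cite[Theorems 4.7 and 4.22]{HS20}.

\begin{corollary}
\label{cor: HS}
If a cubical complex $\CC$ has a shelling, stable or not, then $h(\sd(\CC);x)$ is real-rooted, and so is $h(\CC^{\langle r\rangle};x)$ for every $r\geq2$.
\end{corollary}

The boundary complex of a convex polytope is shellable \cite{BM71}, so this applies to all cubical polytopes and recovers \cite[Theorem 1.1]{A21}.

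\begin{remark}
\label{rmk: cubical h}
The same proof gives the stronger statement \cite[Corollary 3.5]{A21}.
The normalized cubical $h$-vector $(h_0,\ldots,h_{d+1})$ of a $d$-dimensional cubical complex $\CC$ can be defined \cite[Remark 3.8]{A21} by $h_0=1$ and
\[
\sum_{\emptyset\neq F\in\CC}y^{\dim F}=\sum_{k=0}^d(h_k+h_{k+1})\,y^k(y+2)^{d-k}.
\]
Setting $y=rt-1$ yields
\[
Z(t)=(rt+1)^d+\sum_{k=1}^d2h_k(rt+1)^{d-k}(rt)(rt-1)^{k-1}+h_{d+1}(rt-1)^d.
\]
These are products of the kinds allowed in~\eqref{eqn: piece}.
Hence~\eqref{eqn: goal} and Theorem~\ref{thm: main} hold whenever all $h_k\geq0$, whether or not $\CC$ is shellable.
Moreover, the right-hand side of~\eqref{eqn: goal} is either constant or strictly increasing between its poles.
Its zeros and poles therefore alternate, and so $B_d$ interlaces $h(T;x)$.
\end{remark}

\subsection{Subdivisions of polytopal complexes}
\label{subsec: general}
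The general criterion \cite[Theorem 3.1]{HS20} was not needed above, but it too follows from Lemma~\ref{lem: test}.
The argument is that of Hlavacek and Solus, with a proof supplied for the convexity property that they cite.

Two nonzero real-rooted polynomials $p$ and $q$ \emph{interlace} if their zeros, with multiplicity, can be listed in weakly increasing order so that they belong alternately to the two polynomials.
We write $p\prec q$ if, in addition, $p'q-pq'\leq0$ on $\R$.
A sequence $(p_1,\ldots,p_s)$ is \emph{interlacing} if $p_i\prec p_j$ whenever $i\leq j$.

\begin{proposition}
\label{prop: criterion}
Let $(F_1,\ldots,F_s)$ be a shelling of a polytopal complex $\CC$, and let $\CC'$ be a topological subdivision of $\CC$.
Let $\RR_i$ consist of the faces of $\CC'$ that lie in $F_i$ and in no earlier facet.
If some ordering of the polynomials $h(\RR_i;x)$ is interlacing, then $h(\CC';x)$ is real-rooted.
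\end{proposition}

\begin{proof}
The sets $\RR_i$ partition $\CC'$, and each contains a face of dimension $\dim\CC$.
By~\eqref{eqn: h}, we have $h(\RR_i;1)>0$ and $h(\CC';x)=\sum_ih(\RR_i;x)$.
Let $p$ be the first polynomial in the interlacing order, and let $q$ be any summand.
Since $p$ and $q$ interlace, their degrees differ by at most one, and so do their multiplicities at any point.
Hence $q/p$ has an expansion as in~\eqref{eqn: test} with real coefficients.
Its derivative $\beta+\sum_\xi\gamma_\xi(x-\xi)^{-2}$ is nonnegative because $p\prec q$.
Letting $x\to\xi$ and $x\to\infty$ shows that $\gamma_\xi\geq0$ and $\beta\geq0$.
Now add these expansions and apply Lemma~\ref{lem: test}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad96}
R.~M.~Adin, \emph{A new cubical $h$-vector}, Discrete Math. \textbf{157} (1996), 3--14.

\bibitem{A21}
C.~A.~Athanasiadis, \emph{Face numbers of barycentric subdivisions of cubical complexes}, Israel J. Math. \textbf{246} (2021), 423--439. Numbering as in arXiv:2009.02272.

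\bibitem{BJM19}
M.~Beck, K.~Jochemko and E.~McCullough, \emph{$h^\ast$-polynomials of zonotopes}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2021--2042.

\bibitem{B06}
P.~Br\"and\'en, \emph{On linear transformations preserving the P\'olya frequency property}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3697--3716.

\bibitem{B15}
P.~Br\"and\'en, \emph{Unimodality, log-concavity, real-rootedness and beyond}, in: Handbook of Enumerative Combinatorics, CRC Press, 2015, 437--483.

\bibitem{BL24}
P.~Br\"and\'en and L.~Saud Maia Leite, \emph{Totally nonnegative matrices, chain enumeration and zeros of polynomials}, arXiv:2412.06595 (2024).

\bibitem{BS21}
P.~Br\"and\'en and L.~Solus, \emph{Symmetric decompositions and real-rootedness}, Int. Math. Res. Not. IMRN (2021), 7764--7798.

\bibitem{Br94}
F.~Brenti, \emph{$q$-Eulerian polynomials arising from Coxeter groups}, European J. Combin. \textbf{15} (1994), 417--441.

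\bibitem{BW08}
F.~Brenti and V.~Welker, \emph{$f$-vectors of barycentric subdivisions}, Math. Z. \textbf{259} (2008), 849--865.

\bibitem{BM71}
H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

\bibitem{HS20}
M.~Hlavacek and L.~Solus, \emph{Subdivisions of shellable complexes}, arXiv:2003.07328 (2020). All references are to the arXiv version.

\bibitem{LW07}
L.~L.~Liu and Y.~Wang, \emph{A unified approach to polynomial sequences with only real zeros}, Adv. in Appl. Math. \textbf{38} (2007), 542--560.

\bibitem{M26}
S.-M.~Ma, \emph{Sharp bounds and interlacing for linear combinations of Eulerian-type polynomials}, arXiv:2611.37621 (2026).

\bibitem{MW17}
F.~Mohammadi and V.~Welker, \emph{Combinatorics and algebra of geometric subdivision operations}, in: Computations and Combinatorics in Commutative Algebra, Lecture Notes in Math. \textbf{2176}, Springer, 2017, 77--122.

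\bibitem{SV15}
C.~D.~Savage and M.~Visontai, \emph{The $\mathbf{s}$-Eulerian polynomials have only real roots}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1441--1466.

\bibitem{Z95}
G.~M.~Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics \textbf{152}, Springer, 1995.

\end{thebibliography}
\end{document}
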